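\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Tor}{Tor}
\allowdisplaybreaks

\begin{document}
\title[The splitting conjecture]{The splitting conjecture for quadratic Dirichlet $L$-functions in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bui and Florea wrote a quadratic Dirichlet $L$-function of genus $g$ over $\mathbb F_q[x]$ as an Euler product truncated at degree $X$ times a partial Hadamard product. They conjectured the $k$-th moment of the second factor and the splitting of the $k$-th moment of the product, and proved both conjectures for $k=1,2,3$ and $X\le(2-c)\log_qg$. We prove them for $k=4$ and every odd $q$, and for every positive integer $k$ when $q>4^k$. For $k\ge4$ we allow $X\le g^{\pi/k-\varepsilon}$, and for $k\le3$ we obtain the optimal range $X=o(g)$. We also evaluate the twisted $k$-th moment with a power saving whenever $q>4^k$.
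\end{abstract}
\maketitle

\section{Introduction}

Fix an odd prime power $q$. Let $\mathcal H_{2g+1}$ be the set of monic square-free polynomials of degree $2g+1$ in $\mathbb F_q[x]$, and write $\av{\cdot}$ for the average over $D\in\mathcal H_{2g+1}$. Andrade and Keating \cite{AK2} adapted the recipe of \cite{CFKRS} to the moments $I_k(g)=\av{L(\frac12,\chi_D)^k}$. Put $\nu=k(k+1)/2$ and
\[
\mathcal A_k=\prod_P\Big(1-\frac1{|P|}\Big)^{\nu}\Big(1+\frac{|P|}{|P|+1}\sum_{j\ge1}\frac{\tau_k(P^{2j})}{|P|^j}\Big),\qquad
\mathcal G_k=\frac{G(k+1)\sqrt{\Gamma(k+1)}}{\sqrt{G(2k+1)\Gamma(2k+1)}},
\]
with $\tau_k$ the $k$-fold divisor function and $G$ the Barnes function. To leading order the prediction is as follows.

\begin{conjecture}
For $k\in\mathbb N$ we have $I_k(g)\sim2^{-k/2}\mathcal A_k\mathcal G_k(2g)^\nu$ as $g\to\infty$.
\end{conjecture}

For $q\equiv1\pmod4$, the case $k=1$ was treated by Andrade and Keating \cite{AK1}, and the cases $k=2,3,4$ by Florea \cite{F23,F4}. The work of Bergstr\"om, Diaconu, Petersen and Westerland \cite{BDPW}, with that of Miller, Patzt, Petersen and Randal-Williams \cite{MPPRW}, proves the conjecture with a power saving for $q>4^{34(k+1)}$. Wang \cite{W} extended their method to ratios.

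The hybrid model of Gonek, Hughes and Keating \cite{GHK} attributes $\mathcal A_k$ to the primes and $\mathcal G_k$ to the zeros. It factors the $L$-function into a partial Euler product and a partial Hadamard product, and postulates that the moments factor too. Hybrid formulas for our family were found by Bui and Florea \cite{BF} and by Andrade, Gonek and Keating \cite{AGK}; see \cite{AS,Y} for other families. Bui and Florea verified the model for $k=1,2,3$ when the Euler product stops at degree $X\le(2-c)\log_qg$. Heap \cite{He} enlarged the corresponding range for the Riemann zeta-function, but in our notation his range is still $X\ll\log g$.

In this paper we verify the model for higher moments and for much longer Euler products.

\section{Statements of results}

We write $\M_n$ for the set of monic polynomials of degree $n$, $d(f)$ for the degree of $f$, and $|f|=q^{d(f)}$. All polynomials are monic and $P$ is always irreducible. For an integer $X\ge1$ put
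\[
P_X=\exp\bigg(\sum_{d(f)\le X}\frac{\Lambda(f)\chi_D(f)}{|f|^{1/2}d(f)}\bigg),\qquad Z_X=L(\tfrac12,\chi_D)P_X^{-1}.
\]
By \cite[Theorem 2.1]{BF}, $Z_X$ is the partial Hadamard product at the central point. The following statement combines Conjectures 2.1 and 2.2 of \cite{BF}.

\begin{conjecture}[Bui--Florea]\label{conj}
Let $k\ge0$ and $0<c<2$. If $X,g\to\infty$ with $X\le(2-c)\log_qg$, then
\[
\av{Z_X^k}\sim\mathcal G_k\Big(\frac{2g}{e^\gamma X}\Big)^\nu\qquad\text{and}\qquad I_k(g)\sim\av{P_X^k}\av{Z_X^k}.
\]
\end{conjecture}

Our results hold uniformly in the range
\begin{equation}\label{range}
1\le X\le\min\big(c_0g,\ g^{\pi/k-\varepsilon}\big),
\end{equation}
where $\varepsilon>0$ is any small number and $c_0=c_0(q,k,\varepsilon)>0$. Since $3<\pi$, for $k\le3$ this is simply $X\le c_0g$.

\begin{theorem}\label{thmP}
For every odd $q$ and every real $k>0$ we have, in the range \eqref{range},
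\[
\av{P_X^k}=2^{-k/2}\mathcal A_k(e^\gamma X)^\nu\bigg(1+O\Big(\frac1X+\frac{X^2}{g^2}\Big)\bigg).
\]
\end{theorem}

Our main theorem extends \cite[Theorem 2.3]{BF} in both $k$ and $X$.

\begin{theorem}\label{thmZ}
Let $k$ be a positive integer, and suppose that $k\le4$ or $q>4^k$. In the range \eqref{range} we have
\begin{align*}
\av{Z_X^k}&=\mathcal G_k\Big(\frac{2g}{e^\gamma X}\Big)^\nu\bigg(1+k\nu\frac Xg+O\Big(\frac1X+\frac{X^2}{g^2}\Big)\bigg),\\
\av{P_X^k}\av{Z_X^k}&=I_k(g)\bigg(1+k\nu\frac Xg+O\Big(\frac1X+\frac{X^2}{g^2}\Big)\bigg).
\end{align*}
In particular Conjecture \ref{conj} holds for these $k$ and $q$. For $k=1,2,3$ both of its formulas hold whenever $X\to\infty$ and $X=o(g)$, and both fail when $X\sim cg$ with $c>0$ fixed and sufficiently small.
\end{theorem}

We do not prove Conjecture \ref{conj} for non-integral $k$, or for $k\ge5$ and $q<4^k$. For $k\ge4$ we do not reach $X=o(g)$. The exponent $\pi/k$ comes from the sharp cutoff in $P_X$; see Proposition \ref{edge}.

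The proof requires the twisted moments $I_k(\ell;g)=\av{L(\frac12,\chi_D)^k\chi_D(\ell)}$, which were computed in \cite{BF} for $k\le3$.

\begin{theorem}[Twisted $k$-th moment]\label{thmT}
Let $k$ be a positive integer, and suppose that $k\le3$ or $q>4^k$. There are $C,\delta>0$ such that for all $\ell$,
\[
I_k(\ell;g)=M_k(\ell)+O\big(|\ell|^Cq^{-\delta g}\big),
\]
where $M_k(\ell)$, defined in \eqref{recipe}, is the main term given by the recipe.
\end{theorem}

For $\ell=1$ this lowers the threshold $4^{34(k+1)}$ to $4^k$. We use the vanishing theorem of \cite{MPPRW}, and the gain comes from a bound for Betti numbers (Lemma \ref{betti}).

Throughout, $C$ and $c$ denote large and small positive constants, which may change from line to line. They and all implied constants may depend on $q$, $k$ and other fixed parameters, but not on $g$, $X$ or $\ell$. We write $n=2g+1$, $L=L(\frac12,\chi_D)$ and $N=g/X$. Whenever $X$ occurs, $N$ is assumed to exceed a large constant.

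\section{Background in function fields}

\subsection{Quadratic Dirichlet $L$-functions over function fields}

For any $D$ let $\chi_D(f)=(\frac Df)$ and
\[
\LL_D(z)=\sum_f\frac{\chi_D(f)z^{d(f)}}{|f|^{1/2}}=\exp\Big(\sum_{m\ge1}\frac{t_mz^m}m\Big),\qquad t_m=q^{-m/2}\sum_{f\in\M_m}\Lambda(f)\chi_D(f).
\]
Thus $L=\LL_D(1)$ and $\log P_X=\sum_{m\le X}t_m/m$. By Weil's theorem, for $D\in\mathcal H_n$ we have $\LL_D(z)=\det(1-z\Theta_D)$ with $\Theta_D\in USp(2g)$. Hence $L\ge0$ and $t_m=-\sum_\theta\cos m\theta$, where $\theta$ runs over the $2g$ eigenangles. Weil's theorem also gives
\begin{equation}\label{weil}
\sum_{d(P)=m}\chi_V(P)\ll d(V)q^{m/2}/m\qquad(V\ne\square).
\end{equation}

A Dirichlet polynomial $\sum a(f)\chi_D(f)$ has \emph{length} $y$ if $a(f)=0$ for $d(f)>y$, and its \emph{size} is $\sum|a(f)|$. A \emph{linear form} of length $M$ and \emph{mass} $B$ is a sum $T=\sum_{m\le M}b_mt_m/m$ with real $b_m\ll1$ and $\sum|b_m|/m\le B$. Proper prime powers contribute $O(1)$ to $t_m$, so
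\begin{equation}\label{primes}
T=\sum_{d(P)\le M}b_{d(P)}\chi_D(P)|P|^{-1/2}+O(B).
\end{equation}

\subsection{Preliminary lemmas}

Let $\X$ be a random completely multiplicative function, with the $\X(P)\in\{0,\pm1\}$ independent and symmetric. We use two models. We write $\E$ for the expectation when $\X(P)=0$ has probability $1/(|P|+1)$, and $\E_1$ when it has probability $1/|P|$. Inside an expectation, $\chi_D$ is replaced by $\X$. Integrating $\prod_P(1+(\frac Pf)y^{d(P)})y^{-n-1}$ over $|y|=q^{-1/2}$ gives the standard estimate (compare \cite[Lemmas 3.4 and 3.5]{BF})
\begin{equation}\label{PV}
\av{\chi_D(f)}=\E\,\X(f)+O(C^{d(f)}q^{-g}).
\end{equation}
If $\Psi$ is a Dirichlet polynomial of length $n$ that is non-negative on $\M_n$, then extending the average to $\M_n$ produces complete character sums. Therefore
\begin{equation}\label{complete}
\av\Psi\ll\E_1\Psi.
\end{equation}

\begin{lemma}\label{model}
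Let $U=\sum u_mt_m/m$ be a linear form of any mass. In either model, the mean of $e^U$ is $\asymp\exp\sum_m(u_m^2+u_{2m})/2m$. Let $\|\cdot\|_p$ be the $L^p$-norm for the model tilted by $U$, that is, for the probability measure with density proportional to $e^U$. Then every linear form $T$ of mass $B$ satisfies
\[
\|e^{|T|}\|_p\ll e^{CpB},\qquad\|T\|_p\ll\sqrt{pB}+B\qquad(p\ge1).
\]
\end{lemma}

\begin{proof}
The variable $e^U$ is a product of independent factors, and the factor at a prime of degree $d$ has mean $1+(u_d^2+u_{2d})/2|P|+O(|P|^{-3/2})$. This gives the first claim. After tilting, the $\X(P)$ are still independent and have mean $O(|P|^{-1/2})$. By \eqref{primes} and Hoeffding's lemma, $e^{wT}$ has tilted mean at most $e^{C(|w|+w^2)B}$ for real $w$. Both bounds follow.
\end{proof}

Define multiplicative functions $\gamma_V$ and $\rho_v$ as follows. If $P^a\|V$ and $j\ge1$, then
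\[
\gamma_V(P^j)=\begin{cases}1-1/|P|&j\le a\text{ even},\\-1/|P|&j=a+1\text{ even},\\\chi_{V/P^a}(P)|P|^{-1/2}&j=a+1\text{ odd},\\0&\text{otherwise},\end{cases}\qquad
\rho_v(P^j)=\begin{cases}1-1/|P|&j\text{ even},\\[1mm]\dfrac{v^{-d(P)}-v^{d(P)}}{|P|^{1/2}}&j\text{ odd}.\end{cases}
\]
Note that $\rho_1(f)=\E_1\X(f)$.

\begin{lemma}[Poisson summation]\label{poisson}
For odd $n'\ge1$ and $0<r<1$ we have
\[
q^{-n'}\sum_{D\in\M_{n'}}\chi_D(f)=\rho_1(f)-\frac1{2\pi i}\oint_{|v|=r}\frac{\rho_v(f)v^{n'}}{1-v^2}\,dv+\sum_{\substack{V\ne\square\\d(V)<d(f)-n'}}c_V\gamma_V(f),
\]
where $|c_V|\le q$, and $c_V$ depends only on $d(V)$, $d(f)$ and $n'$.
\end{lemma}

\begin{proof}
Put $e=d(f)-n'-1$. We use Florea's formula \cite[Proposition 3.1]{F1}, in the form proved for all odd $q$ in \cite[Section 2]{J}. It states that the left side is $q^{1/2}\sum_{d(V)=e}\gamma_V(f)$ if $d(f)$ is odd, and
\[
\rho_1(f)+q\sum_{d(V)<e}\gamma_V(f)-\sum_{d(V)\le e}\gamma_V(f)
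\]
if $d(f)$ is even. In both cases the squares $V=A^2$ contribute minus the coefficient of $v^e$ in
\[
\frac{1-qv^2}{1-v^2}\sum_A\gamma_{A^2}(f)v^{2d(A)}=\frac{v^{d(f)}\rho_v(f)}{1-v^2}.
\]
The last identity is a comparison of Euler factors.
\end{proof}

\section{Large values in the hybrid Euler-Hadamard product}

\subsection{Short Dirichlet polynomials}\label{short}

We use the truncation method of Harper \cite{Ha} and of Radziwi\l\l{} and Soundararajan \cite{RS}. For an integer $Y\ge1$ put
\[
Q_Y=\exp\Big(\sum_{m<Y}\Big(\frac1m-\frac1Y\Big)t_m\Big).
\]
Let $Y_j=\lceil X/2^{j+1}\rceil$, and let $J\ge0$ be the first index with $Y_J=1$. Put $S_0=\log(P_X/Q_{Y_0})$ and $S_j=\log(Q_{Y_{j-1}}/Q_{Y_j})$ for $1\le j\le J$. Then $S_j$ is a linear form of length $X/2^j$ and mass $O(1)$.

Let $K=\lceil\log^2N\rceil$, $K_j=2K(j+1)^2$ and $e_r(x)=\sum_{i\le r}x^i/i!$. Recall that $e_r(x)>0$ for real $x$ and even $r$. For $a=\pm k$ define
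\[
F=\prod_{i=0}^Je_{K_i}(aS_i),\qquad F_j=\prod_{i=j+1}^Je_{K_i}(aS_i),\qquad\beta_j=\Big(\frac{10kS_j}{K_j}\Big)^{2K_j},\qquad\beta=\sum_{j=0}^J\beta_j.
\]
These are non-negative Dirichlet polynomials of length $O(KX)$ and size $e^{O(KX)}$. Note that $KX/g=K/N$ is as small as we please. Let $\mathcal B$ be the set of $D$ with $\beta_j>1$ for some $j$, so that $1_{\mathcal B}\le\beta$.

\begin{lemma}\label{trunc}
Outside $\mathcal B$ we have $F=P_X^a(1+O(e^{-K}))$. If $\beta_i\le1$ for all $i>j$, then $F_j\asymp Q_{Y_j}^a$. In either model, tilted or not,
\[
\|FP_X^{-a}-1\|_4+\|F_jQ_{Y_j}^{-a}-1\|_4\ll e^{-K},\qquad\|\beta_j\|_4\le e^{-K_j}.
\]
\end{lemma}

\begin{proof}
Taylor's theorem gives
\begin{equation}\label{taylor}
|e_r(x)e^{-x}-1|\le e^{|x|}|x|^{r+1}/(r+1)!.
\end{equation}
This is at most $e^{-r}$ for $|x|\le r/10$, which proves the pointwise claims. Let $p_i=8(i+1)^2$, so that $p_i/K_i=4/K$. By \eqref{taylor} and Lemma \ref{model},
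\[
\|e_{K_i}(aS_i)e^{-aS_i}-1\|_{p_i}\le e^{Cp_i}(Cp_i/K_i)^{K_i/2}\le e^{-K_i}.
\]
Now expand the products and apply H\"older's inequality, using $\sum1/p_i<1/4$. Finally, Lemma \ref{model} gives $\|\beta_j\|_4\le(C/K_j)^{K_j}$.
\end{proof}

Taking $a=k$, we define weighted averages $\av\Psi_j=Y_j^{-\nu}\av{F_j\Psi}$, and we write $\PP_j$ for the corresponding measure on $\mathcal H_n$. The case $j=J$ is the ordinary average. All estimates below are uniform in $j$.

By Lemma \ref{model}, $\E_1Q_Y^k\asymp Y^\nu$. So \eqref{complete}, Lemma \ref{trunc} and the Cauchy--Schwarz inequality give $\av\Psi_j\ll\|\Psi\|_2$ for non-negative $\Psi$ of length $g$, where the second model is tilted by $k\log Q_{Y_j}$. In particular $\av1_j\ll1$ and
\begin{equation}\label{bad}
\PP_j(\beta_j>1)\ll e^{-K_j},\qquad\av{1_{\mathcal B}}\ll e^{-K}.
\end{equation}
Also, if $T$ is a linear form of length $M$ and mass $B$, and $r\in\mathbb N$, then
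\begin{equation}\label{cheb}
\PP_j(|T|>x)\ll\big(C(rB+B^2)/x^2\big)^r\qquad\text{provided that }2rM\le g.
\end{equation}

\subsection{Sums over zeros}

For $h:\mathbb R/2\pi\mathbb Z\to[-\infty,\infty)$ put $\Sigma(h)=\sum_\theta h(\theta)$. Call $h$ \emph{admissible} if it is even, has mean zero, and for every $M\ge1$ has a majorant $h_M$ which is a trigonometric polynomial of degree less than $M$ and mean at most $A/M$. Here $A$ is a constant. The next lemma is a version of Soundararajan's argument \cite{S}.

\begin{lemma}\label{sound}
Let $h$ be admissible, $u_m=-2m\widehat h(m)$ and $B=1+\sum_{m\le g}|u_m|/m$. Then $u_m\ll1$,
\[
\av{e^{\Sigma(h)}}_j\le e^{CB}\qquad\text{and}\qquad\av{e^{\Sigma(h)}}\ll_\varepsilon g^\varepsilon\exp\sum_{m\le g}\frac{u_m^2+u_{2m}}{2m}.
\]
\end{lemma}

\begin{proof}
We may take $h_M$ even. As $\|h_M-h\|_1\le A/M$, we have $|\widehat h_M(m)-\widehat h(m)|\le A/M$. The case $M=m$ gives $u_m\ll1$. Hence
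\[
\Sigma(h)\le\frac{2Ag}M+T_M,\qquad T_M=\sum_{m<M}\Big(u_m+O\Big(\frac mM\Big)\Big)\frac{t_m}m.
\]
Let $x\ge C_1B$ with $C_1$ large, and take $M=\lceil4Ag/x\rceil$. If $M=1$ then $\Sigma(h)>x$ is impossible. Otherwise $M\le8Ag/x$, and \eqref{cheb} with $r=\lfloor x/16A\rfloor$ gives
\[
\PP_j(\Sigma(h)>x)\le\PP_j(T_M>x/2)\ll(CB/x)^r\le e^{-2x}.
\]
This proves the first bound.

Applied to $2h$, it gives $\av{e^{2\Sigma(h)}}\ll g^C$. So in proving the second bound we may discard sets of density $O(g^{-C_2})$, with $C_2$ large. Take $M=\lceil g/(\varepsilon\log g)\rceil$ and $U=\sum_{m\le g/\log^2g}u_mt_m/m$. The form $T_M-U$ has mass $O(\log\log g)$, so by \eqref{cheb} with $r=\lfloor\frac\varepsilon2\log g\rfloor$ we may assume that $|T_M-U|\le\varepsilon\log g$. By \eqref{cheb} with $r=\lceil\log g\rceil$ we may assume that $|U|\le R/10$, where $R=2\lceil C_3\log g\rceil$ and $C_3$ is large. Then $e^{\Sigma(h)}\ll g^{O(\varepsilon)}e_R(U)$. By \eqref{complete}, \eqref{taylor} and Lemma \ref{model},
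\[
\av{e_R(U)}\ll\big(1+g^C(C/C_3)^{R/2}\big)\E_1e^U\ll\E_1e^U.
\]
Lemma \ref{model} evaluates $\E_1e^U$, and extending the resulting sum to $m\le g$ changes it by $O(\log\log g)$.
\end{proof}

For $1\le Y\le\infty$ let $\xi_Y(\theta)=-\sum_{m<Y}(1/m-1/Y)\cos m\theta$. Thus $\xi_\infty(\theta)=\log|1-e^{i\theta}|$, $\Sigma(\xi_\infty)=\log L$, and $\Sigma(\xi_Y)=\log Q_Y$ for finite $Y$.

\begin{lemma}\label{adm}
Even continuous functions of mean zero and total variation $O(1)$ are admissible. So is $\xi_{Y'}-\xi_Y$, uniformly for $Y\le Y'\le\infty$.
\end{lemma}

\begin{proof}
The first claim is Vaaler's theorem on majorants of periodic functions of bounded variation \cite[Theorem 19]{V}. For the second, let $\Phi_b(\theta)=\sum_{|m|<b}(1-|m|/b)e^{im\theta}\ge0$ be the Fej\'er kernel. For $M\le Y'$ put $c_m=(1/\max(m,M)-1/Y')_+$. Summing by parts twice,
\[
\xi_{Y'}-\xi_M=-\sum_{m\ge1}c_m\cos m\theta=\frac{c_0}2-\frac12\sum_{b\ge1}b(c_{b-1}-2c_b+c_{b+1})\Phi_b\le\frac{1+\Phi_M}{2M},
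\]
because the only negative second difference is at $b=M$, and it is at least $-1/M^2$.

For $Y\le M\le Y'$ we may therefore use the majorant $\xi_M-\xi_Y+(1+\Phi_M)/2M$. For $M>Y'$ we use the function itself. For $M<Y$ we apply Vaaler's theorem to $(1+\Phi_Y)/2Y$, which has mean $1/Y$ and, by Bernstein's inequality, variation $O(1)$.
\end{proof}

For fixed $\kappa>0$ the last two lemmas give
\begin{equation}\label{smooth}
\av{(Q_{X+1}/Q_{Y_j})^\kappa}_j\ll2^{Cj},\qquad\av{(L/Q_{X+1})^\kappa}\ll N^C.
\end{equation}
They also give
\begin{equation}\label{poly}
\sum_{V\ne\square,\ d(V)\le e}|\LL_V(z)|^\kappa\ll q^ee^C\qquad(|z|\le1).
\end{equation}
Indeed, by subharmonicity we may take $z=e^{i\phi}$, and since $|\LL_{A^2V}(z)|\le\tau(A)|\LL_V(z)|$ we may take $V$ square-free. We then use $h(\theta)=\frac\kappa2\sum_\pm\xi_\infty(\theta\pm\phi)$. In even degree $\LL_V(z)$ has the extra factor $1-zq^{-1/2}$. This changes $t_m$ by $q^{-m/2}$ and does not affect the argument.

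\subsection{The sharp cutoff}

It remains to control
\[
E=\log\frac{P_X}{Q_{X+1}}=\frac1{X+1}\sum_{m\le X}t_m.
\]
This is essentially a Dirichlet kernel summed over the zeros, so majorants lose a factor $\log X$. Heap \cite{He} met the same loss. We determine the constant in it, and compensate by taking moments of length almost $4g$. This is the range in which Rudnick \cite{Ru} and Entin, Roditty-Gershon and Rudnick \cite{ERR} studied the zeros.

For an integer $1\le H\le X$ put
\[
R_H=\frac1{X+1}\sum_{m\le X}\frac{(m-X+H-1)_+}H\,t_m.
\]
This linear form has mass $H/X$, and $R_1=0$.

\begin{lemma}\label{long}
Fix $\delta>0$. If $X\ge\log^2g$, $H\le X/2$ and $1\le r\le(2-\delta)N$, then
\[
\av{R_H^{2r}}_j\ll\frac XH\Big(\frac{CrH}X\Big)^r.
\]
\end{lemma}

\begin{proof}
Put $B=H/X$. By \eqref{primes} we may replace $R_H$ by its prime part $S=\sum a_P\chi_D(P)$. Here $X/2<d(P)\le X$, $0\le a_P\le|P|^{-1/2}$ and $\sigma^2:=\sum a_P^2\le B$. The polynomial $F_j$ involves only primes of degree less than $X/2$. We extend the average of $F_jS^{2r}\ge0$ to $\M_n$ and apply Lemma \ref{poisson}. Writing $\E_v$ for the linear functional $\chi_D(f)\mapsto\rho_v(f)$, we get
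\begin{equation}\label{three}
\av{F_jS^{2r}}\ll\E_1F_j\,\E_1S^{2r}+\bigg|\oint_{|v|=e^{-1/X}}\E_vF_j\,\E_vS^{2r}\frac{v^n\,dv}{1-v^2}\bigg|+|\mathcal N|,
\end{equation}
where $\mathcal N$ is the contribution of $V\ne\square$. The first term is $\ll Y_j^\nu(CrB)^r$.

For the second, write $v=e^{-1/X+i\phi}$ and $\varpi=X|1-v^2|\asymp1+X|\sin\phi|$. On functions of the primes of degree at most $X$, the functional $\E_v$ has density $\prod_{d(P)\le X}(1+\zeta_P\X(P))$ with respect to $\E_1$, where $\zeta_P=\rho_v(P)/(1-1/|P|)$. The modulus of this density is at most $\exp\sum(\X(P)\operatorname{Re}\zeta_P+|\zeta_P|^2/2)$. Up to $O(1)$, the sum $\sum\X(P)\operatorname{Re}\zeta_P$ is a linear form of mass $O(1)$, while
\[
\frac12\sum_{d(P)\le X}|\zeta_P|^2=\sum_{m\le X}\frac{1-\cos2m\phi}m+O(1)=\log\varpi+O(1).
\]
Lemmas \ref{model} and \ref{trunc} now give $\E_vF_j\ll Y_j^\nu\varpi$.

Next let $b(v)=\sum a_P\rho_v(P)$. The coefficients of $R_H$ are monotone and at most $1/X$, so partial summation gives $b(v)\ll\min(B,1/\varpi)$. On the circle $|w|^2=r/B\le2g$ we have
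\[
\E_ve^{wS}=\exp\Big(\frac{w^2\sigma^2}2+wb(v)+O\Big(g^2\sum_{d(P)>X/2}|P|^{-2}\Big)\Big),
\]
and the error term is $O(g^{-10})$. The even part in $w$ is therefore
\[
e^{w^2\sigma^2/2}+O\big(C^r(|wb(v)|^2+g^{-10})\big).
\]
By Cauchy's estimate,
\[
\E_vS^{2r}=\frac{(2r)!}{2^rr!}\sigma^{2r}+O\big((CrB)^rB^{-1}\varpi^{-2}\big).
\]
The constant contributes nothing to the integral in \eqref{three}, because $v^n\E_vF_j$ is a polynomial in $v$. So that integral is
\[
\ll Y_j^\nu B^{-1}(CrB)^r\oint\frac{|dv|}{X|1-v^2|^2}\ll Y_j^\nu B^{-1}(CrB)^r.
\]

Finally, write $S^{2r}=\sum s(f)\chi_D(f)$. For $V\ne\square$ of degree $O(g)$, the sum $\sum_{f\in\M_d}s(f)\gamma_V(f)$ is $(2r)!\,q^{-d/2}$ times the coefficient of $w^{2r}z^d$ in
\[
\prod_P\sum_{i\ge0}\frac{(wa_Pz^{d(P)})^i}{i!}|P|^{i/2}\gamma_V(P^i).
\]
Take $|z|=1$ and $|w|=1/g$. The factors with $P\mid V$ are bounded by $e^{1/g}$, and the others equal $1+wa_P\chi_V(P)z^{d(P)}$. By \eqref{weil} the product is $O(g^C)$. Now sum over the terms $\chi_D(\ell)$ of $F_j$, using $\gamma_V(f\ell)=\gamma_V(f)\gamma_V(\ell)$ and $|\gamma_V(\ell)|\le1$. There are $O(q^{d+d(\ell)-n})$ polynomials $V$, and $d\le2rX$. Hence
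\[
\mathcal N\ll e^{O(KX)}g^{Cr}q^{rX-2g}\ll q^{-\delta g/2}\ll B^r,
\]
since $r\log g\ll g/\log g$ and $B\ge1/g$.
\end{proof}

\begin{proposition}\label{edge}
Fix $\kappa'>\kappa>0$. If $X\le g^{\pi/\kappa'}$, then $\av{e^{\kappa|E|}}_j\ll1$.
\end{proposition}

\begin{proof}
Put $x_0=(N\log N)/10\kappa$. For $x\le x_0$, \eqref{cheb} with $r=\lfloor\min(x,N/2)\rfloor$ gives $\PP_j(|E|>x)\ll e^{-2\kappa x}$. For larger $x$ we use the identity
\[
E-R_H=\frac1{(X+1)H}\sum_{X-H<b\le X}\bigg(g-\sum_\theta\frac{\sin(b+\frac12)\theta}{2\sin\frac\theta2}\bigg).
\]
It shows that $|E-R_H|\le N+\Sigma(\varphi)$, where
\[
\varphi(\theta)=\frac1{2X}\min\bigg(2X+1,\ \frac1{|\sin\frac\theta2|},\ \frac1{H\sin^2\frac\theta2}\bigg).
\]
The mean of $\varphi$ is $(\log(X/H)+O(1))/\pi X$. Hence, with $h=\varphi-\widehat\varphi(0)$,
\begin{equation}\label{lebesgue}
|E-R_H|\le\frac{2N}\pi\log\frac XH+CN+\Sigma(h).
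\end{equation}
The function $h$ has variation $O(1)$, so it is admissible. Since $\|h\|_2^2\ll1/X$ and $\|h'\|_2^2\ll X$, the Cauchy--Schwarz inequality gives $\sum|\widehat h(m)|\ll1$. By Lemma \ref{sound}, $\av{e^{t\Sigma(h)}}_j\ll_t1$ for every $t>0$.

Let $x>x_0$, let $\delta>0$ be small, and choose
\[
H=\big\lceil Xe^{-\pi(1-3\delta)x/2N}\big\rceil.
\]
By \eqref{lebesgue}, $|E|>x$ forces $\Sigma(h)>\delta x$ or $|R_H|>\delta x$. The first event has measure $O(e^{-2\kappa x})$. The second is empty if $H=1$.

If $H>1$, then $y:=X/H\ge e^{\pi(1-4\delta)x/2N}\ge N^c$. Thus $X\ge g^c$ and $H\le X/2$, and Lemma \ref{long} applies with $r=\lfloor(2-\delta)N\rfloor$. Our hypothesis says that $NX\ge X^{\kappa'/\pi}$. As $N\ge1$ and $1\le y\le X$, it follows that $Ny\ge y^{\kappa'/\pi}$. Therefore
\[
\PP_j(|R_H|>\delta x)\ll y\Big(\frac{Cr}{y\delta^2x^2}\Big)^r\le(Ny)^{1-r}\le y^{-(r-1)\kappa'/\pi}\le e^{-(1-5\delta)\kappa'x}.
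\]
It remains to take $\delta$ with $(1-5\delta)\kappa'>\kappa$.
\end{proof}

In the range \eqref{range} the proposition applies with some $\kappa>k$.

\section{Moments of the partial Euler product}

We prove Theorem \ref{thmP}. Compare the factor of $\E P_X^k$ at $P$ with $\E(1-\X(P)|P|^{-1/2})^{-k}$. Their ratio is $1-k/2|P|+O(|P|^{-3/2})$ if $X/2<d(P)\le X$, and $1+O(\min(q^{-X/2},|P|^{-3/2}))$ if $d(P)\le X/2$. As in \cite[Section 5]{BF}, Mertens' theorem gives
\[
\E P_X^k=2^{-k/2}\mathcal A_k(e^\gamma X)^\nu\big(1+O(1/X)\big).
\]
Take $a=k$ in Section \ref{short}. By \eqref{PV} and Lemma \ref{trunc}, with the model tilted by $k\log P_X$,
\[
\av F=\E F+O(q^{-g/2})=\E P_X^k+O(e^{-K}X^\nu),\qquad\av{F\beta}\ll e^{-K}X^\nu.
\]
The first assertion of Lemma \ref{trunc} therefore gives
\[
\av{P_X^k}=\E P_X^k+O(e^{-K}X^\nu)+\av{1_{\mathcal B}P_X^k}.
\]

For $D\in\mathcal B$ let $j$ be the largest index with $\beta_j>1$. Then $P_X^k\ll F_j\,e^{kE}(Q_{X+1}/Q_{Y_j})^k$. By H\"older's inequality, \eqref{bad}, \eqref{smooth} and Proposition \ref{edge},
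\[
\av{1_{\mathcal B}P_X^k}\ll X^\nu\sum_j\big\langle1_{\beta_j>1}\,e^{k|E|}(Q_{X+1}/Q_{Y_j})^k\big\rangle_j\ll X^\nu\sum_j2^{Cj}e^{-cK_j}\ll X^\nu e^{-cK}.
\]
As $e^{-cK}\ll N^{-2}$, the theorem follows.\qed

\section{Twisted moments of $L(\frac12,\chi_D)$}

From now on $k$ is a positive integer and $z=(z_1,\dots,z_k)$. Put
\begin{gather*}
\Delta=\prod_{i<j}(z_i-z_j),\qquad\Pi=\prod_{i\le j}(1-z_iz_j),\\
\Pi_P=\prod_{i\le j}\Big(1-\frac{(z_iz_j)^{d(P)}}{|P|}\Big),\qquad L_P=\prod_i\Big(1-\frac{\X(P)z_i^{d(P)}}{|P|^{1/2}}\Big)^{-1},
\end{gather*}
so that $\Pi=\prod_P\Pi_P$ for small $z$. For a function $\Psi$ of finitely many $\X(P)$, let $\eta_\Psi(z)=\Pi\cdot\E[\Psi\prod_PL_P]$. This continues holomorphically to $|z_i|\le q^{1/8}$, because there $\Pi_P\E L_P=1+O(|P|^{-3/2})$. The main term of the recipe is
\begin{equation}\label{recipe}
M_k(\Psi)=\lim_{z\to(1,\dots,1)}\sum_{\epsilon\in\{\pm1\}^k}\frac{\eta_\Psi}\Pi(z_1^{\epsilon_1},\dots,z_k^{\epsilon_k})\prod_iz_i^{-\epsilon_ig},\qquad M_k(\ell)=M_k(\X(\ell)).
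\end{equation}

Following \cite{BDPW}, we expand in symplectic characters. For $m=(m_1>\dots>m_k\ge0)$ let $\psi_m$ be the coefficient of $z^m$ in $\Delta\Pi\prod_i\LL_D(z_i)$. It is a Dirichlet polynomial of length $|m|=\sum m_i$ and size $O(C^{|m|})$. Put
\[
l_i=g+k-m_i,\qquad W(l)=\prod_i\frac{l_i}i\prod_{i<j}\frac{l_j^2-l_i^2}{j^2-i^2}.
\]
We have $\det(z_i^{-j}-z_i^j)=\Delta\Pi\prod z_i^{-k}$. For $D\in\mathcal H_n$, the dual Cauchy identity for symplectic groups (see \cite{BG}) reads
\begin{equation}\label{cauchy}
\Delta\Pi\prod_iz_i^{-g-k}\LL_D(z_i)=\sum_{m_1<g+k}\psi_m\det(z_i^{-l_j}-z_i^{l_j}),\qquad\psi_m=(-1)^{|\lambda|}\operatorname{tr}(\Theta_D|V_\lambda).
\end{equation}
Here $V_\lambda$ is the irreducible representation of $Sp(2g)$ whose diagram has columns of lengths $\lambda_i'=m_i-k+i$, $1\le i\le k$. By Weyl's dimension formula, $\det(z_i^{-l_j}-z_i^{l_j})/\det(z_i^{-j}-z_i^j)$ tends to $W(l)$ as $z\to(1,\dots,1)$. Applying this to \eqref{cauchy}, and to the Taylor series of $\Delta\eta_\Psi$ in \eqref{recipe}, we obtain
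\begin{equation}\label{expand}
L^k=\sum_{m_1<g+k}W(l)\psi_m,\qquad M_k(\Psi)=\sum_mW(l)\,\E[\Psi\psi_m].
\end{equation}
Cauchy's estimate for $\Delta\eta_{\X(\ell)}$ gives
\begin{equation}\label{decay}
\E[\X(\ell)\psi_m]\ll C^{d(\ell)}q^{-|m|/8}.
\end{equation}
So it remains to bound, for $m_1<g+k$,
\[
\mathcal E(m,\ell)=\av{\chi_D(\ell)\psi_m}-\E[\X(\ell)\psi_m].
\]

\subsection{The case $q>4^k$}

\begin{proposition}\label{geom}
If $q>4^k$ and $m_1<g+k$, then $\av{\chi_D(\ell)\psi_m}\ll g^CC^{d(\ell)}e^{-cm_1}$.
\end{proposition}

This implies Theorem \ref{thmT} for $q>4^k$. Indeed, for $m_1\le\delta g$ with $\delta$ small, \eqref{PV} gives $\mathcal E(m,\ell)\ll C^{d(\ell)}q^{-g/2}$. For $m_1>\delta g$ we use the proposition and \eqref{decay}.

The braid group $B_n=\pi_1\Conf_n(\C)$ acts on the first cohomology of the curve $y^2=D(x)$ by the reduced Burau representation at $t=-1$. It therefore acts on $V_\lambda$. For the standard subgroup $B_{n-p}\subset B_n$ put $b_i(p)=\dim H_i(B_{n-p},V_\lambda)$.

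Ellenberg, Tran and Westerland \cite{ETW} used quantum shuffle algebras to bound the $i$-th Betti numbers of Hurwitz spaces exponentially in $i$ and polynomially in $n$. We need such a bound with an explicit base. We obtain it from Lyndon words, a standard tool for these algebras; see \cite{Le,U} and the work of Kharchenko and Rosso cited there.

\begin{lemma}\label{betti}
Let $0<s<2^{-k}$ and $\lambda_1\le k$. Then $\sum_ib_i(p)s^i\ll_s2^{kp}n^{2^k}$.
\end{lemma}

\begin{proof}
In the unreduced Burau representation $\C^n$, the $i$-th generator acts by $e_i\mapsto2e_i-e_{i+1}$, $e_{i+1}\mapsto e_i$. As $n$ is odd, the reduced representation is a direct summand. Hence $V_\lambda$ is a direct summand of $(\bigwedge\C^n)^{\otimes k}$, and also of its dual.

Index the basis of $\bigwedge\C^n$ by words in $0$ and $1$. The $i$-th generator acts in positions $i,i+1$ by
\[
(00)\mapsto(00),\quad(01)\mapsto(10),\quad(10)\mapsto-(01)+2(10),\quad(11)\mapsto(11).
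\]
Thus $(\bigwedge\C^n)^{\otimes k}=\mathcal U^{\otimes n}$ for a braided vector space $\mathcal U$ with basis $\{0,1\}^k$. Order these $2^k$ letters lexicographically, with $1<0$. The braiding then has the form
\begin{equation}\label{tri}
ab\mapsto\pm ba+(\text{words whose first letter is smaller than }b).
\end{equation}

Let $\mathfrak A$ be the quantum shuffle algebra of $\mathcal U$ with the braiding multiplied by $-1$. Its basis is the set of words, and $u*v=\sum_\sigma\operatorname{sgn}(\sigma)T_\sigma(uv)$, where $\sigma$ runs over shuffles and $T_\sigma$ is the corresponding positive braid. By \cite[Theorem 1.3]{ETW}, for every $e$,
\[
h_{i,e}:=\dim H_i\big(B_e,(\mathcal U^{\otimes e})^*\big)=\dim\Tor^{\mathfrak A}_{e-i,e}(\C,\C),
\]
where the second index on $\Tor$ is the word length.

Compute $T_\sigma(uv)$ by moving the letters of $v$ to the left, one after the other. By \eqref{tri}, a moving letter either arrives by pure transpositions or arrives strictly smaller. Later moves do not affect its position or any earlier one. Hence $T_\sigma(uv)$ is $\pm\sigma(uv)$ plus lexicographically smaller words, and the sign is a product over the pairs of letters that cross.

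Let $u\circ v$ be the largest shuffle of $u$ and $v$. This operation is associative, commutative, and strictly increasing in each argument among words of a given length. Every word is uniquely a non-increasing product of Lyndon words $w$, with multiplicities $a_w$, say. By Radford's theorem \cite[Theorem 6.1]{Re}, it is the largest shuffle of these factors, and it arises from exactly $\prod a_w!$ shuffles of them. So if $u$ and $v$ have multiplicities $a_w$ and $a_w'$, then $u\circ v$ has multiplicities $a_w+a_w'$, and the only shuffles producing it are those that move whole factors. Therefore
\[
u*v=\prod_{w<w'}\epsilon_{w,w'}^{a_wa'_{w'}}\prod_w\binom{a_w+a_w'}{a_w}_{\epsilon_{w,w}}\,u\circ v+(\text{smaller words}),
\]
with signs $\epsilon_{w,w'}=\pm1$ and Gaussian binomial coefficients.

Dropping the smaller words defines an algebra $\operatorname{gr}\mathfrak A$. Up to a twist by a bicharacter, which does not change the bar complex up to isomorphism, it is a tensor product over Lyndon words $w$. The factor at $w$ is $\C[w]$ if $\epsilon_{w,w}=1$. It is $\C[w]/(w^2)\otimes\C[w^{(2)}]$ if $\epsilon_{w,w}=-1$, where $w^{(2)}$ has length $2|w|$.

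Filter the bar complex of $\mathfrak A$ in length $e$ by assigning to $[u_1|\cdots|u_j]$ the word $u_1\circ\dots\circ u_j$. The associated graded complex is the bar complex of $\operatorname{gr}\mathfrak A$. By the K\"unneth formula we get, coefficientwise,
\[
\sum_{i,e}h_{i,e}s^iy^e\le\prod_w\frac{1+s^{2|w|-1}y^{2|w|}}{1-s^{|w|-1}y^{|w|}}.
\]
There are at most $2^{kj}$ Lyndon words of length $j$. So for $s<2^{-k}$ and $0<y<1$ the product is $\ll_s(1-y)^{-2^k}$. Take $y=1-1/n$, and note that $\mathcal U^{\otimes n}$ restricts to $B_{n-p}$ as $2^{kp}$ copies of $\mathcal U^{\otimes(n-p)}$.
\end{proof}

\begin{lemma}\label{slit}
Let $\Omega$ be $\C$ with $r$ points removed, and let $\mathcal F$ be a local system on $\Conf_e(\Omega)$. Then
\[
\dim H_i(\Conf_e(\Omega),\mathcal F)\le\sum_{p_1,\dots,p_r\ge0}\dim H_{i-p}(B_{e-p},\mathcal F),\qquad p=p_1+\dots+p_r\le e.
\]
In each term, $B_{e-p}$ moves $e-p$ points inside a disc that avoids the punctures and the other $p$ points.
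\end{lemma}

\begin{proof}
Join the punctures to infinity by disjoint rays, whose complement is an open disc. Stratify $\Conf_e(\Omega)$ by the numbers $p_1,\dots,p_r$ of points on the rays. Each stratum is homeomorphic to $\mathbb R^p\times\Conf_{e-p}(\C)$. By Poincar\'e duality $H_i=H_c^{2e-i}$ on $\Conf_e(\Omega)$, while $H_c^{2e-i}$ of a stratum is $H_{i-p}(B_{e-p},\mathcal F)$. The excision sequences give the inequality.
\end{proof}

\begin{lemma}\label{vanish}
We have $b_i(p)=0$ if $p+17i+3\le\lambda_1'$.
\end{lemma}

\begin{proof}
Theorem 1.4 of \cite{MPPRW} states that the relative homology of $(B_e,B_{e-1})$, with coefficients in the system $V_\mu$, vanishes in degrees below $(e-\max(2,\mu_1'))/17$. This system is zero on $2\mu_1'-1$ strands. So for odd $e$ and the representation $V_\mu$ of $Sp(e-1)$, we have $H_i(B_e,V_\mu)=0$ whenever $17i+2\le\mu_1'$.

If $p$ is even, the branching rule shows that every constituent $V_\mu$ of $V_\lambda|_{Sp(2g-p)}$ has $\mu_1'\ge\lambda_1'-p$. Hence $b_i(p)=0$ already for $p+17i+2\le\lambda_1'$.

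If $p$ is odd, we use that $\Conf_{n-p-1}(\C^*)$ is a classifying space for a subgroup of finite index in $B_{n-p}$. The transfer and Lemma \ref{slit} give $b_i(p)\le\sum_{p'\ge0}b_{i-p'}(p+1+p')$. The term $p'=0$ vanishes by the even case, and the others vanish by induction on $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{geom}]
Let $\ell$ have $r$ distinct roots in $\overline{\mathbb F}_q$. The $D\in\mathcal H_n$ coprime to $\ell$ are the $\mathbb F_q$-points of the configuration space of the affine line minus these roots. By \eqref{cauchy}, $\pm\chi_D(\ell)\psi_m$ is the trace function of the lisse sheaf $V_\lambda\otimes\mathcal K$, normalised to be pure of weight $0$. Here $\mathcal K$ is the quadratic Kummer sheaf of the resultant of $\ell$ and $D$.

Lift the roots to the Witt vectors. Blowing up diagonals gives a compactification of the ordered configuration space with relative normal crossings boundary, along which the sheaf is tame by Abhyankar's lemma. As in \cite[Proposition 7.7]{EVW}, its Betti numbers can therefore be computed over $\C$. The trace formula and Deligne's theorem give
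\[
\av{\chi_D(\ell)\psi_m}\ll\sum_iq^{-i/2}\dim H_i(\Conf_n(\Omega),V_\lambda\otimes\mathcal K),
\]
with $\Omega$ as in Lemma \ref{slit}. The groups $B_{n-p}$ of that lemma act trivially on $\mathcal K$, and their images in $B_n$ are conjugate to the standard subgroups.

Choose $s$ with $q^{-1/2}<s<2^{-k}$, and write $q^{-1/2}=\vartheta s$. By Lemmas \ref{slit}, \ref{vanish} and \ref{betti}, the last sum is at most
\[
\sum_{p_1,\dots,p_r}\sum_i(\vartheta s)^{p+i}b_i(p)\ll\vartheta^{(\lambda_1'-2)/17}\,n^{2^k}(1-2^ks)^{-r}.
\]
Since $\vartheta<1$, $\lambda_1'=m_1-k+1$ and $r\le d(\ell)$, this is the required bound.
\end{proof}

\subsection{The case $k\le4$}

\begin{proposition}\label{small}
If $k\le4$, $m_1<g+k$ and $d(\ell)\le g$, then
\[
\mathcal E(m,\ell)\ll g^CC^{d(\ell)}q^{-c\min(g,\,4g-|m|)}.
\]
\end{proposition}

For $k\le3$ we have $|m|\le3g+O(1)$. So this completes the proof of Theorem \ref{thmT}, which is trivial for $d(\ell)>g$.

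\begin{proof}
By M\"obius inversion,
\[
\Big(1-\frac1q\Big)\av{\chi_D(\ell)\psi_m}=\sum_{\substack{d(A)\le g\\(A,\ell)=1}}\frac{\mu(A)}{|A|^2}\,q^{-n'}\sum_{D\in\M_{n'}}\chi_D(\ell)\psi_m(A^2D),\qquad n'=n-2d(A).
\]
Let $0\le R\le g$. We have $\psi_m(A^2D)\ll\tau(A)^k\int_{-\pi}^\pi|\LL_D(e^{i\phi})|^kd\phi$. So by \eqref{poly} the terms with $d(A)>R$ contribute $O(g^Cq^{-R/2})$. To the others we apply Lemma \ref{poisson}. For a multiplicative function $\gamma$ put
\[
\Gamma(\gamma)=\sum_{(f_1\cdots f_k,A)=1}\gamma(\ell f_1\cdots f_k)\prod_i\frac{z_i^{d(f_i)}}{|f_i|^{1/2}}.
\]

\emph{The first term} of Lemma \ref{poisson} gives the coefficient of $z^m$ in $\Delta\Pi\,\Gamma(\rho_1)$. From the Euler product, this is $O(C^{d(\ell)}\tau(A)^C)$. We may therefore extend the sum to all $A$, at a cost of $O(C^{d(\ell)}q^{-R/2})$. As $\sum_{(A,f)=1}\mu(A)|A|^{-2}\rho_1(f)=(1-1/q)\E\,\X(f)$, the result is $(1-1/q)\E[\X(\ell)\psi_m]$.

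\emph{The second term.} Take $|v|=q^{-1/4}$ and write $\Pi\,\Gamma(\rho_v)=\Gamma^*\prod_i(1-z_i/v)^{-1}$. For $|z_i|\le1$, the Euler factors of $\Gamma^*$ are $1+O(|P|^{-5/4})$ at $P\nmid A\ell$ and $O(1)$ elsewhere. So the Taylor coefficients of $\Gamma^*$ are $O(C^{d(A\ell)})$. Expanding $\Delta=\det((z_i-v)^{k-j})$ along its last column gives
\[
\Delta\prod_i(1-z_i/v)^{-1}=\sum_i\frac{p_i(z)}{1-z_i/v},
\]
where the polynomials $p_i$ have bounded degrees and coefficients. The coefficient of $z^m$ in $\Delta\Pi\,\Gamma(\rho_v)$ is thus $O(C^{d(A\ell)}q^{m_1/4})$. After multiplication by $v^{n'}$ it is $O(C^{d(A\ell)}q^{-g/4})$.

\emph{The third term.} Expand $\Delta\Pi$ into monomials. Each of them fixes the degrees $d(f_i)=m_i'\le m_i$, and hence the weights $c_V$. We estimate the coefficient of $z^{m'}$ in $\Gamma(\gamma_V)$ by taking $z_i=q^{1/2}y_i$ with $|y_i|=e^{-1/g}$. At a prime $P\nmid A\ell V$ of degree $d$ the Euler factor is
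\[
1+\frac{\chi_V(P)}{|P|^{1/2}}\sum_iy_i^d=\prod_i\Big(1-\frac{\chi_V(P)y_i^d}{|P|^{1/2}}\Big)^{-1}\Big(1+O\Big(\frac{e^{-2d/g}}{|P|}\Big)\Big).
\]
At any other prime it is bounded by $(a+2)^k$, where $P^a\|V$. Hence the coefficient is
\[
\ll g^CC^{d(A\ell)}\tau(V)^Cq^{-|m'|/2}\int_{-\pi}^\pi|\LL_V(e^{-1/g+i\phi})|^kd\phi.
\]
By the Cauchy--Schwarz inequality and \eqref{poly}, the sum over $V\ne\square$ with $d(V)<|m'|+d(\ell)-n'$ is $O(g^CC^{d(A\ell)}q^{|m|/2-2g})$.

Altogether,
\[
\mathcal E(m,\ell)\ll g^CC^{d(\ell)}\big(q^{-R/2}+C^R(q^{-g/4}+q^{|m|/2-2g})\big).
\]
Take $R=\delta\min(g,(4g-|m|)_+)$ with $\delta$ small.
\end{proof}

\section{Moments of the partial Hadamard product}

In this section we assume the hypotheses of Theorem \ref{thmZ}. The polynomial $F$ is formed with $a=-k$, and norms refer to $\E$ without tilting.

\subsection{The main term}

\begin{lemma}\label{main}
If $\Psi$ depends only on the $\X(P)$ with $d(P)\le X$, then $M_k(\Psi)\ll N^\nu\|\Psi P_X^k\|_2$. Moreover,
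\begin{align*}
M_k(P_X^{-k})&=\mathcal G_k\Big(\frac{2(g+kX)}{e^\gamma X}\Big)^\nu\big(1+O(X^{-1}+N^{-2})\big),\\
M_k(1)&=2^{-k/2}\mathcal A_k\mathcal G_k(2g)^\nu\big(1+O(1/g)\big).
\end{align*}
\end{lemma}

\begin{proof}
Put $z_i=e^{-\alpha_i}$ and $\sigma=\sum\alpha_i$. Both $W$ and $\Delta\eta_\Psi$ are antisymmetric, so \eqref{expand} says that $M_k(\Psi)=\mathcal D(\eta_\Psi)$, where
\[
\mathcal D(\eta)=\frac1{k!}W(\partial_\alpha)\big(e^{(g+k)\sigma}\Delta\,\eta\big)\Big|_{\alpha=0}.
\]
The polynomial $W$ is homogeneous of degree $k^2$, so Cauchy's estimate gives
\begin{equation}\label{Dbound}
\mathcal D(\eta)\ll g^\nu\max_{|\alpha_i|\le1/g}|\eta|.
\end{equation}
Also, for $y\ge0$,
\begin{equation}\label{Dexp}
\mathcal D(e^{y\sigma})=\prod_{i\le j}\frac{2g+2y+i+j}{i+j}=2^{-k/2}\mathcal G_k(2g+2y)^\nu\big(1+O(1/g)\big),
\end{equation}
because $\mathcal G_0=1$ and $\mathcal G_k/\mathcal G_{k-1}=\sqrt2\,k!/(2k)!$. Since $\eta_1(1,\dots,1)=\mathcal A_k$, the formula for $M_k(1)$ follows.

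Now let $|\alpha_i|\le1/g$. We have $\eta_\Psi=\Xi\cdot\E[\Psi P_X^k\mathcal J]$, where $\mathcal J=P_X^{-k}\prod_{d(P)\le X}L_P$ and
\begin{align*}
\Xi&=\prod_{d(P)\le X}\Pi_P\prod_{d(P)>X}\Pi_P\E L_P=\big(1+O(1/X)\big)\exp\Big(-\sum_{i\le j}\sum_{d\le X}\frac{(z_iz_j)^d}d\Big)\\
&=(e^\gamma X)^{-\nu}e^{(k+1)X\sigma}\big(1+O(X^{-1}+N^{-2})\big).
\end{align*}
Put $u_d=\sum_iz_i^d-k1_{d\le X}$. Then $u_d\ll(d/X)e^{d/g}$ for all $d$, and
\[
u_d=k1_{d>X}-d\sigma+O(d^2/g^2)\qquad(d\le2X).
\]
The factor of $\mathcal J$ at a prime of degree $d$ is $\exp\sum_ju_{jd}\X(P)^j/j|P|^{j/2}$. Its mean is $1+(u_d^2+u_{2d})/2|P|+O(dX^{-1}|P|^{-3/2})$. Multiplying over $d(P)\le X$ gives
\[
\E\mathcal J=2^{k/2}e^{-X\sigma}\big(1+O(X^{-1}+N^{-2})\big),
\]
and in the same way $\|\mathcal J\|_2\ll1$. Hence $\eta_\Psi\ll X^{-\nu}\|\Psi P_X^k\|_2$ and
\[
\eta_{P_X^{-k}}=2^{k/2}(e^\gamma X)^{-\nu}e^{kX\sigma}\big(1+O(X^{-1}+N^{-2})\big).
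\]
The lemma now follows from \eqref{Dbound} and \eqref{Dexp}.
\end{proof}

\subsection{The mollified moment}

\begin{lemma}\label{moll}
We have
\[
\av{L^kF}=M_k(F)+O(N^{\nu-2}),\qquad\av{1_{\mathcal B}L^kF}\ll N^{\nu-2},\qquad I_k(g)=M_k(1)+O(g^{\nu-2}).
\]
\end{lemma}

\begin{proof}
Suppose first that $k\le3$ or $q>4^k$. Theorem \ref{thmT} evaluates $\av{L^k\Psi}$ for $\Psi=1,F,F\beta$ with an error $e^{O(KX)}q^{-\delta g}\ll1/g$. By Lemmas \ref{main} and \ref{trunc}, $M_k(F\beta)\ll N^\nu e^{-K}$. As $L^kF\ge0$, all three claims follow.

Now let $k=4$, so that $\nu=10$ and $N\ge g^{1/5}$. As in Soundararajan and Young \cite{SY} and Florea \cite{F4}, we treat the terms beyond the reach of Poisson summation by bounds for shifted moments. By \eqref{bad}, the density of $\mathcal B$ is smaller than any power of $1/g$. By \eqref{complete} and Lemmas \ref{model} and \ref{trunc}, $\av{F^4}\ll g^C$. With \eqref{poly} and H\"older's inequality, this gives the second claim.

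We next show that
\begin{equation}\label{shift}
\av{F|\LL_D(e^{i\phi})|^4}\ll_\delta g^\delta N^{10}(1+g|\phi|)^{-6}\qquad(|\phi|\le1/X).
\end{equation}
As before, we may discard $\mathcal B$. The linear form
\[
\log P_X-\sum_{d\le X}\Big(\frac1d-\frac1{X+1}\Big)t_d\cos d\phi
\]
has mass $O(1)$. By \eqref{cheb} with $r=\lceil\log g\rceil$, we may also discard the set where its modulus exceeds $\delta\log g$. On what remains, $F|\LL_D(e^{i\phi})|^4\ll g^{4\delta}e^{\Sigma(h)}$, where
\[
h(\theta)=2\sum_\pm(\xi_\infty-\xi_{X+1})(\theta\pm\phi).
\]
This function is admissible, with $u_d=4\min(1,d/(X+1))\cos d\phi$. So
\[
\sum_{d\le g}\frac{u_d^2+u_{2d}}{2d}=\sum_{X<d\le g}\frac{4+6\cos2d\phi}d+O(1)=10\log N-6\log(1+g|\phi|)+O(1),
\]
and Lemma \ref{sound} gives \eqref{shift}.

Put $H=Xg^\delta$ with $\delta$ small. Let $\omega_0$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\omega(l)=\prod_i\omega_0(l_i/H)$ and
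\[
\mathcal R=\sum_{m_1<g+4}\omega(l)W(l)\psi_m.
\]
If $m_1<g+4$ and $\omega(l)\ne1$, then $4g-|m|=\sum l_i-16\ge H-16$. If $\omega(l)\ne0$, then $|m|\ge g$. Since $KX=o(H)$, it follows from \eqref{expand}, \eqref{decay} and Proposition \ref{small} that
\[
\av{L^4F}=M_4(F)+\av{\mathcal RF}+O(1).
\]

Both $W(l)$ and the coefficient of $z^{-l}$ in \eqref{cauchy} are antisymmetric under the $384$ signed permutations of $l$. Hence, with $z_j=e^{i\phi_j}$,
\[
\mathcal R=\frac1{384(2\pi)^4}\int_{[-\pi,\pi]^4}\Delta\Pi\prod_jz_j^{-g-4}\LL_D(z_j)\sum_{l\in\mathbb Z^4}\omega(l)W(l)z^l\,d\phi.
\]
By Poisson summation the sum over $l$ is $O_A(H^{20}(1+H\|\phi\|)^{-A})$ for every $A$. Also $\Delta\Pi\ll\|\phi\|^{12}\prod|\phi_j|$. Using H\"older's inequality in the second step, we get
\[
\mathcal R\ll\bigg(\int_{-\pi}^\pi\frac{H^2|\phi|\,|\LL_D(e^{i\phi})|}{(1+H|\phi|)^A}d\phi\bigg)^4\ll\int_{-\pi}^\pi\frac{H^5\phi^4|\LL_D(e^{i\phi})|^4}{(1+H|\phi|)^A}d\phi.
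\]
Multiply by $F$ and average. The range $|\phi|>1/X$ is negligible for large $A$, and \eqref{shift} gives
\[
\av{|\mathcal R|F}\ll g^\delta N^{10}(H/g)^5=g^{6\delta}N^5\ll N^8.
\]
This proves the first claim. The third follows by the same argument with $X=1$ and $F$ replaced by $1$, since $P_1\asymp1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmZ}}

We have $Z_X^k=e^{-kE}(L/Q_{X+1})^k$. By H\"older's inequality, \eqref{bad}, \eqref{smooth} and Proposition \ref{edge},
\[
\av{1_{\mathcal B}Z_X^k}\ll N^Ce^{-cK}\ll N^{\nu-2}.
\]
Outside $\mathcal B$ we have $Z_X^k=L^kF(1+O(e^{-K}))$. By Lemmas \ref{main} and \ref{trunc}, $M_k(F-P_X^{-k})\ll N^\nu e^{-K}$. So Lemma \ref{moll} gives
\[
\av{Z_X^k}=M_k(P_X^{-k})+O(N^{\nu-2}).
\]
The first formula of the theorem now follows from Lemma \ref{main}, since $(1+k/N)^\nu=1+k\nu/N+O(N^{-2})$. The second follows on multiplying by Theorem \ref{thmP} and comparing with the value of $I_k(g)$ given by Lemmas \ref{main} and \ref{moll}.

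If $X\to\infty$ and $X=o(g)$, the last factor in each formula tends to $1$. If $k\le3$ and $X\sim cg$, it is $1+k\nu c+O(c^2)+o(1)$, which stays away from $1$ when $c>0$ is small.\qed

\begin{thebibliography}{99}
\bibitem{AGK} J. C. Andrade, S. M. Gonek, J. P. Keating, \emph{Truncated product representations for $L$-functions in the hyperelliptic ensemble}, Mathematika 64 (2018).
\bibitem{AK1} J. C. Andrade, J. P. Keating, \emph{The mean value of $L(\frac12,\chi)$ in the hyperelliptic ensemble}, J. Number Theory 132 (2012).
\bibitem{AK2} J. C. Andrade, J. P. Keating, \emph{Conjectures for the integral moments and ratios of $L$-functions over function fields}, J. Number Theory 142 (2014).
\bibitem{AS} J. C. Andrade, A. Shamesaldeen, \emph{Hybrid Euler-Hadamard product for Dirichlet $L$-functions with prime conductors over function fields}, arXiv:1909.08953.
\bibitem{BDPW} J. Bergstr\"om, A. Diaconu, D. Petersen, C. Westerland, \emph{Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$-functions}, arXiv:2302.07664.
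\bibitem{BF} H. M. Bui, A. Florea, \emph{Hybrid Euler-Hadamard product for quadratic Dirichlet $L$-functions in function fields}, arXiv:1609.05363.
\bibitem{BG} D. Bump, A. Gamburd, \emph{On the averages of characteristic polynomials from classical groups}, Comm. Math. Phys. 265 (2006).
\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein, N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. 91 (2005).
\bibitem{ETW} J. S. Ellenberg, T. Tran, C. Westerland, \emph{Fox-Neuwirth-Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.
\bibitem{EVW} J. S. Ellenberg, A. Venkatesh, C. Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen-Lenstra conjecture over function fields}, Ann. of Math. 183 (2016).
\bibitem{ERR} A. Entin, E. Roditty-Gershon, Z. Rudnick, \emph{Low-lying zeros of quadratic Dirichlet $L$-functions, hyper-elliptic curves and random matrix theory}, Geom. Funct. Anal. 23 (2013).
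\bibitem{F1} A. Florea, \emph{Improving the error term in the mean value of $L(\frac12,\chi)$ in the hyperelliptic ensemble}, Int. Math. Res. Not. (2017).
\bibitem{F23} A. Florea, \emph{The second and third moment of $L(\frac12,\chi)$ in the hyperelliptic ensemble}, Forum Math. 29 (2017).
\bibitem{F4} A. Florea, \emph{The fourth moment of quadratic Dirichlet $L$-functions over function fields}, Geom. Funct. Anal. 27 (2017).
\bibitem{GHK} S. M. Gonek, C. P. Hughes, J. P. Keating, \emph{A hybrid Euler-Hadamard product for the Riemann zeta function}, Duke Math. J. 136 (2007).
\bibitem{Ha} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.
\bibitem{He} W. Heap, \emph{On the splitting conjecture in the hybrid model for the Riemann zeta function}, arXiv:2102.02092.
\bibitem{J} H. Jung, \emph{The period-three secondary term in the mean value of $L(\frac12,\chi_D)$ in the hyperelliptic ensemble}, arXiv:2608.22717.
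\bibitem{Le} B. Leclerc, \emph{Dual canonical bases, quantum shuffles and $q$-characters}, Math. Z. 246 (2004).
\bibitem{MPPRW} J. Miller, P. Patzt, D. Petersen, O. Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.
\bibitem{RS} M. Radziwi\l\l, K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015).
\bibitem{Re} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.
\bibitem{Ru} Z. Rudnick, \emph{Traces of high powers of the Frobenius class in the hyperelliptic ensemble}, Acta Arith. 143 (2010).
\bibitem{S} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. 170 (2009).
\bibitem{SY} K. Soundararajan, M. P. Young, \emph{The second moment of quadratic twists of modular $L$-functions}, J. Eur. Math. Soc. 12 (2010).
\bibitem{U} S. Ufer, \emph{PBW bases for a class of braided Hopf algebras}, J. Algebra 280 (2004).
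\bibitem{V} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12 (1985).
\bibitem{W} V. Y. Wang, \emph{Notes on zeta ratio stabilization}, arXiv:2402.01214.
\bibitem{Y} M. Yiasemides, \emph{The hybrid Euler-Hadamard product formula for Dirichlet $L$-functions in $\mathbb F_q[T]$}, arXiv:2107.02037.
\end{thebibliography}

\end{document}
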